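\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\bo}{\boxtimes}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The nice component]{A short proof of Castravet's theorem on rational families of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ parametrize the stable rank $2$ bundles with a fixed determinant of
degree $1$ on a curve $C$ of genus $g\geq2$. Castravet proved that, in every
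degree, the space of rational curves on $M$ has a generically unobstructed
component whose maximal rationally connected fibration is a map to the
Jacobian of $C$. We give a short proof. We define the component by an open
condition, so its dimension needs no parameter count and no quotient has to be
formed. In even degree we reduce the existence of the curves to the fact that
a binary form of positive degree has a root.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and background}

Fix a smooth projective complex curve $C$ of genus $g\geq2$ and a line bundle
$\xi$ of degree $1$ on it. The stable rank $2$ bundles with determinant $\xi$
form a smooth projective variety $M$ of dimension $3g-3$. Its Picard group is
generated by an ample line bundle $\Theta$, and $K_M\cong\Theta^{-2}$
\cite{DN}, \cite{R}. We write $\Hom_k(\PP^1,M)$ for the scheme of morphisms
$f:\PP^1\to M$ with $\deg f^*\Theta=k$. Such an $f$ is \emph{unobstructed} if
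$H^1(f^*T_M)=0$. In that case the scheme is smooth at $f$, of the
\emph{expected dimension} $\chi(f^*T_M)=2k+3g-3$ \cite[II.1.7]{K}.

The variety $M$ is rationally connected, but its spaces of rational curves
need not be. The failure is measured by the \emph{maximal rationally connected
(MRC) fibration} \cite[IV.5]{K}. On a smooth projective model of a variety,
this is a rational map with rationally connected general fiber, such that a
very general fiber contains every rational curve that meets it.

After work of Kilaru \cite{Ki} in degrees $1$ and $2$, Castravet proved the
following theorem. It is \cite[Theorem 1.1]{C1}, together with the
descriptions given in \cite[Theorems 3.5 and 6.3]{C1}.

\begin{thm}\label{main}
Let $k\geq1$ and $e=\lfloor k/2\rfloor$. The scheme $\Hom_k(\PP^1,M)$ has an
irreducible component $\M$, the \emph{nice component}, such that:
\begin{itemize}
\item[i)] $\dim\M=2k+3g-3$, and a general $f\in\M$ is unobstructed.
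\item[ii)] A general $f\in\M$ comes from a line in a projective space of
extensions $0\to A\to E\to B\to0$. For odd $k$, the sheaves $A$ and $B$ are
line bundles and $\deg A=-e$. For even $k$, the bundle $A$ has rank $2$ and
$B=O_D$ with $D\in\Sym^e(C)$.
\item[iii)] The MRC fibration of $\M$ is given by the rational map
\[
\rho:\M\dashrightarrow\Pic^{k-e}(C)\cong J(C),\qquad f\mapsto\det B.
\]
It is dominant if and only if $k$ is odd or $e\geq g$.
\end{itemize}
\end{thm}

The proof in \cite{C1} treats the two parities separately. In each case it
builds a space of lines of extensions, finds the fibers of the map from that
space to $\Hom_k(\PP^1,M)$, and compares dimensions. The even case is the hard
one. It uses the GIT presentation of a second moduli space and the theorem of
Graber, Harris and Starr \cite{GHS}. It also needs a bound on the unstable
locus \cite[Lemma 5.4]{C1}, obtained by estimating the families of line
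subbundles of a general $A$, degree by degree. The sequel \cite{C2} describes
the component through the moduli spaces of Brosius \cite{Br}, and quotes that
bound for non-emptiness. Mustopa and Teixidor i Bigas \cite{MT} construct
unobstructed components in every rank, again by counting parameters, and take
stability from the theory of Segre strata.

Our proof differs in two ways.

First, we start from an open set $U\subset\Hom_k(\PP^1,M)$ of unobstructed
curves. Its dimension is known in advance, so it suffices to map some
irreducible variety onto $U$, compatibly with $\rho$ and with unirational
fibers over $J(C)$. We never examine the fibers of the map to $U$. This removes
the dimension comparison, the second moduli space and the use of \cite{GHS},
and it shows that all fibers of $\rho|_U$ are unirational.

Second, we need only one curve in $U$. In even degree we therefore choose a
convenient $A$ instead of studying a general one, and we do not count unstable
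extensions. The modifications of $A$ along $D$ form a product $(\PP^1)^e$. We
arrange that the $e$ coordinate lines through one point consist of stable
bundles. Every hypersurface meets one of these lines, so the unstable locus
contains no hypersurface (Lemma \ref{even}).

The other ingredients are known, and we include their proofs. The open
condition and the exact sequence in Lemma \ref{canonical} were used by Walter
for sheaves on ruled surfaces \cite[Lemma 5 and proof of Proposition 2]{W},
following Beilinson and Ellingsrud--Str\o mme. In rank $2$ the sequence is the
canonical extension of \cite{Br}. The vanishing in Lemma \ref{open} is
\cite[Lemma 3.4]{C1}. Lemma \ref{odd} is the classical secant count
\cite{LN}, \cite[Lemma 2.1]{C1}. The coordinate lines above are the Hecke
curves of Narasimhan and Ramanan \cite{NR2}.

Section 2 defines $U$ and describes its points by extensions. Section 3 bounds
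the unstable locus, and Section 4 proves Theorem \ref{main}. Section 5 is not
needed for that proof. It recovers the two other theorems stated in the
introduction of \cite{C1}.

\medskip

We work over $\CC$, and $\PP(V)$ is the space of lines in $V$. A stable sheaf
on $C$ is understood to be locally free. Stability is open in flat families.
The projections of $\PP^1\times C$ are $p_1$ and $p_2$. For a sheaf $F$ on
$\PP^1\times C$ we put $F(n)=F\otimes p_1^*O(n)$, and we write $F_t$ and $F^x$
for its restrictions to $\{t\}\times C$ and $\PP^1\times\{x\}$. We use three
standard facts.
\begin{itemize}
\item[(a)] $M$ is a fine moduli space, families being taken up to twist by a
line bundle from the base. If $\Po$ is a Poincar\'e bundle on $M\times C$, then
$T_M$ is the first direct image of the bundle $\ad\Po$ of traceless
endomorphisms \cite[Ch.~5]{N}, \cite{NR1}.
\item[(b)] Let $Y$ be a smooth projective variety and $S$ a variety. Let
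$G,G'$ be $S$-flat coherent sheaves on $S\times Y$ with $\Ext^i(G'_s,G_s)=0$
for all $s$ and all $i\neq1$. Then the spaces $\Ext^1(G'_s,G_s)$ form a vector
bundle $T\to S$, and $T\times Y$ carries an extension whose class on
$\{v\}\times Y$ is $v$ \cite{L}.
\item[(c)] $M$ is unirational. Indeed, fix a line bundle $N$ of very negative
degree. For every $E\in M$ the bundle $E\otimes N^{-1}$ is globally generated,
so it has a nowhere vanishing section. Thus an open subset of
$\Ext^1(\xi\otimes N^{-1},N)$ maps onto $M$.
\end{itemize}

\section{Nice curves and their extensions}

\subsection{An open condition}

By \emph{the bundle of} $f:\PP^1\to M$ we mean the twist
$F=((f\times\mathrm{id})^*\Po)(m)$ for which $r=\deg F^x$ is $1$ or $2$. Stable
bundles are simple, so $p_{1*}\ad F=0$, while $R^1p_{1*}\ad F=f^*T_M$ by (a).
Hence
\begin{equation}\label{leray}
H^i(\PP^1,(f^*T_M)(j))\cong H^{i+1}(\PP^1\times C,(\ad F)(j)).
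\end{equation}

We call $f$ \emph{nice} if
\begin{equation}\label{nice}
H^1(F^x(-1))=0\ \text{ for all }x,\qquad H^0(F^x(-2))=0\ \text{ for some }x.
\end{equation}
For $r=1$ this says that every $F^x$ is $O(1)\oplus O$. For $r=2$ it says that
$F^x$ is $O(1)^{\oplus2}$, except at finitely many points $x$, where it is
$O(2)\oplus O$. Let $U$ be the set of nice curves of degree $k$.

\begin{lemma}\label{open}
The set $U$ is open in $\Hom_k(\PP^1,M)$, and its points are unobstructed.
\end{lemma}

\begin{proof}
The twist $m$ is locally constant in $f$. Both conditions in \eqref{nice} are
therefore open, by semicontinuity and the properness of $C$. If $f$ is nice,
then $H^1(\ad F^x)=0$ for general $x$, so $R^1p_{2*}\ad F$ has finite support.
By \eqref{leray},
\[
H^1(f^*T_M)\cong H^2(\ad F)\cong H^1(C,R^1p_{2*}\ad F)=0.\qedhere
\]
\end{proof}

\subsection{The extension of a nice curve}

By a \emph{pair} we mean sheaves $(A,B)$ on $C$ with
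$\det A\otimes\det B\cong\xi$, where either both are line bundles, or $A$ is a
rank $2$ bundle and $B=O_D$ for an effective divisor $D$. The \emph{degree} of
the pair is $\rk A-2\deg A$. The pairs of degree $k$ are thus those described
in Theorem \ref{main} ii). We consider extensions on $\PP^1\times C$ of the
form
\begin{equation}\label{ext}
0\to O(1)\bo A\to F\to O\bo B\to0.
\end{equation}
All three terms are flat over $\PP^1$, so \eqref{ext} restricts to exact
sequences $0\to A\to F_t\to B\to0$. Twisting by $O(-1)$ and pushing forward
gives $A\cong p_{2*}F(-1)$.

\begin{lemma}\label{canonical}
The bundles of the nice curves of degree $k$ are exactly the middle terms of
the extensions \eqref{ext} in which $(A,B)$ is a pair of degree $k$ and every
$F_t$ is stable.
\end{lemma}

\begin{proof}
Let $F$ be the bundle of a nice curve. On $\PP^1\times\PP^1\times C$ take the
resolution $0\to O(-1,-1)\to O\to O_{\Delta\times C}\to0$ of the diagonal.
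Tensor it with the pull-back of $F(-1)$ from one copy of $\PP^1\times C$, and
push forward to the other. Put $A=p_{2*}F(-1)$ and $B=R^1p_{2*}F(-2)$. The long
exact sequence reads
\begin{multline*}
O(-1)\bo p_{2*}F(-2)\to O\bo A\to F(-1)\\
\to O(-1)\bo B\to O\bo R^1p_{2*}F(-1).
\end{multline*}
By \eqref{nice} the last term vanishes, and so does the first, which is torsion
free and generically zero. This gives \eqref{ext}, with $A$ locally free of
rank $r$. The fiber of $B$ at $x$ is $H^1(F^x(-2))$, whose dimension is the
number of trivial summands of $F^x$. If $r=1$, then $B$ is therefore a line
bundle. If $r=2$, then $B$ is a torsion sheaf with fibers of dimension at most
$1$, so $B\cong O_D$. As $\det F_t\cong\xi$, we have a pair.

Conversely, take an extension \eqref{ext} with every $F_t$ stable. Then $F$ is
locally free with $r=\rk A$, and it is the bundle of a morphism $f$. For each
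$x$ the sequence $O(1)^{\oplus r}\to F^x\to O\otimes B|_x\to0$ is exact, and
for general $x$ it is also exact on the left. This gives \eqref{nice}.

It remains to compare degrees. From \eqref{ext} we get $c_1(F)^2=2r$ and
$c_2(F)=r-\deg A$. By \eqref{leray} and Riemann--Roch on $\PP^1\times C$,
\[
2\deg f^*\Theta+3g-3=-\chi(\ad F)=4c_2(F)-c_1(F)^2+3g-3.
\]
Hence $\deg f^*\Theta=r-2\deg A$.
\end{proof}

\section{The codimension of the unstable locus}

Given $A$ and $B$, put $V=\Ext^1(B,A)$ and let $E_v$ be the middle term of the
extension $v\in V$. The classes for which $E_v$ is not a stable bundle form a
closed cone $Z\subset V$. We show that in every degree $k\geq1$ there is a pair
for which $Z$ has codimension at least $2$. For odd $k$, the case $d=1$ of the
next lemma shows that any pair will do.

\subsection{Extensions of line bundles}

\begin{lemma}\label{odd}
Let $d\in\{0,1\}$ and $e\geq0$, with $e+d>0$. If $A$ and $B$ are line bundles
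of degrees $-e$ and $e+d$, then $Z$ has codimension at least $g-1+d$.
\end{lemma}

\begin{proof}
If $v\in Z$, then $E_v$ has an invertible subsheaf of degree $d$. Since $d>-e$,
it maps injectively to $B$, with image $B(-D)$ for some $D\in\Sym^e(C)$. The
extension splits over $B(-D)$, so $v$ comes from $\Ext^1(B|_D,A)$. These spaces
form a vector bundle of rank $e$ over $\Sym^e(C)$. Hence $\dim Z\leq2e$, while
$\dim V=2e+d+g-1$.
\end{proof}

\subsection{Extensions of skyscraper sheaves}

\begin{lemma}\label{hecke}
Let $G$ be a stable bundle of rank $2$ and degree $0$. In any non-split
extension $0\to G\to E\to O_x\to0$, the sheaf $E$ is a stable bundle.
\end{lemma}

\begin{proof}
Non-zero torsion in $E$ would map isomorphically to $O_x$ and split the
sequence. A line subbundle of $E$ of degree at least $1$ would meet $G$ in an
invertible sheaf of degree at least $0$.
\end{proof}

\begin{lemma}\label{even}
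For every $e\geq1$ there is a pair $(A,O_D)$ of degree $2e$ for which $Z$ has
codimension at least $2$.
\end{lemma}

\begin{proof}
Fix $x\in C$. Lemma \ref{odd}, with $d=0$ and $e=1$, gives a stable bundle of
determinant $\xi(-x)$. By Lemma \ref{hecke} it is a subsheaf of colength $1$ in
some $E\in M$. The subsheaves of colength $1$ in $E$ are parametrized by the
ruled surface $\PP(E)$. One of them is stable, so the general one is. We can
therefore choose distinct points $x_1,\dots,x_e$ and surjections
$E\to O_{x_i}$ with stable kernels $G_i$.

Put $D=\sum x_i$ and $A=\bigcap G_i$, so that $E/A\cong O_D$. Then
\[
V=V_1\oplus\dots\oplus V_e,\qquad V_i=\Ext^1(O_{x_i},A)\cong\CC^2,
\]
and $E=E_v$ for a class $v=(v_1,\dots,v_e)$. We claim that
\begin{equation}\label{axes}
w=(v_1,\dots,v_{i-1},u,v_{i+1},\dots,v_e)\notin Z
\quad\text{for all $i$ and all }0\neq u\in V_i.
\end{equation}
Indeed, the preimage of $\bigoplus_{j\neq i}O_{x_j}$ in $E_w$ is the extension
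with class $(v_j)_{j\neq i}$, which is $G_i$. So $E_w$ is an extension of
$O_{x_i}$ by $G_i$. A splitting would lift the summand $O_{x_i}\subset O_D$ to
$E_w$ and force $u=0$. Thus $E_w$ is stable by Lemma \ref{hecke}.

Suppose that $Z$ has a component of codimension $1$, with equation $P$. The
connected group $\Aut(O_D)=(\CC^*)^e$ scales the summands $V_i$ and preserves
$Z$, hence each of its components. So $P$ is homogeneous on each summand, and
it has positive degree on some $V_i$. The binary form
$u\mapsto P(v_1,\dots,u,\dots,v_e)$ then vanishes at some $u\neq0$. This
contradicts \eqref{axes}.
\end{proof}

\section{The nice component and its MRC fibration}

\subsection{Lines of extensions}\label{lines}

Let $(A,B)$ be a pair of degree $k\geq1$. Then $\Hom(B,A)=0$. By the K\"unneth
formula, $\Ext^i(O\bo B,O(1)\bo A)$ vanishes for $i\neq1$, and
\begin{equation}\label{kunneth}
\Ext^1(O\bo B,O(1)\bo A)=H^0(\PP^1,O(1))\otimes V.
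\end{equation}
Restricting a class to $\{t\}\times C$ amounts to evaluating the linear forms
at $t$. So Lemma \ref{canonical} says that the nice curves of degree $k$ are
exactly the maps $t\mapsto E_{h(t)}$, where $(A,B)$ is a pair of degree $k$ and
$h:\PP^1\to\PP(V)$ is a parametrized line that misses $\PP(Z)$. Such lines
exist when $Z$ has codimension at least $2$. By Lemmas \ref{odd} and
\ref{even}, \emph{the set $U$ is not empty}.

\subsection{A parameter space for pairs}

Let $W\subset\Pic^{k-e}(C)$ be the whole of $\Pic^{e+1}(C)$ if $k=2e+1$, and
the image of $\Sym^e(C)$ if $k=2e$.

\begin{lemma}\label{pairs}
There is a flat family $(A_s,B_s)$ of pairs of degree $k$, over an irreducible
variety $S$, that contains the pair of every $f\in U$. The map
$s\mapsto\det B_s$ sends $S$ onto $W$, with irreducible unirational fibers.
\end{lemma}

\begin{proof}
For odd $k$ take $S=\Pic^{-e}(C)$, with the pairs $(A,\xi\otimes A^{-1})$.

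For even $k$, the spaces $\Hom(E,O_D)$ form a vector bundle of rank $2e$ over
$M\times\Sym^e(C)$. Let $S$ be the open set of surjections $s:E\to O_D$, with
the pairs $(\ker s,O_D)$. The pair of $f\in U$ arises from $F_t\to O_D$, for
any $t$. The fiber of $S$ over $O(D)$ is a non-empty open subset of a vector
bundle over $M\times|D|$, so it is unirational by (c).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By (b), the spaces \eqref{kunneth} form a vector bundle $T\to S$, with a
universal extension on $T\times\PP^1\times C$. Let $T^0\subset T$ be the locus
where every $F_t$ is stable. It is open because $\PP^1$ is proper. By (a), the
universal extension defines a morphism $T^0\to\Hom(\PP^1,M)$. Its image is
exactly $U$, by Lemmas \ref{canonical} and \ref{pairs}.

Thus $U$ is irreducible. It is also open and non-empty, so its closure $\M$ is
an irreducible component of $\Hom_k(\PP^1,M)$. Lemma \ref{open} gives i), and
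\S\ref{lines} gives ii).

By \eqref{nice} and base change, the bundles $A=p_{2*}F(-1)$, for $f\in U$, form
a vector bundle on $U\times C$. Hence
\[
\rho:U\to W,\qquad f\mapsto\xi\otimes(\det A)^{-1}=\det B
\]
is a morphism. Its composition with $T^0\to U$ is the restriction of
$T\to S\to W$. The latter map is surjective with irreducible unirational
fibers, by Lemma \ref{pairs}. So $\rho$ is dominant onto $W$, and its non-empty
fibers are irreducible and unirational.

Choose a smooth projective compactification $\overline U$ of $U$ on which
$\rho$ extends to a morphism $\bar\rho$. The boundary has smaller dimension
than $U$, so $U$ meets a general fiber of $\bar\rho$ in a dense subset. That
fiber is therefore unirational, and in particular rationally connected. An
abelian variety contains no rational curves, so $\bar\rho$ contracts every
rational curve in $\overline U$. Hence $\bar\rho$ is the MRC fibration.
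Finally, $\dim W=g$ for odd $k$, and $\dim W=\min(e,g)$ for even $k$. This
proves iii). \qed

\subsection*{Remark}
The general curve of the component constructed in \cite{C1} is a line as in
\S\ref{lines}, so it lies in $U$. That component is therefore $\M$.

\section{Free curves and the almost nice component}

We now recover Theorems 1.2 and 1.3 of \cite{C1}. A curve $f$ is \emph{free}
if $H^1((f^*T_M)(-1))=0$, and \emph{very free} if $H^1((f^*T_M)(-2))=0$.

\subsection{Free curves}

\begin{thm}
A general $f\in\M$ is free if and only if $k$ is even or $k\geq g-1$. It is
very free if $k\geq6g-6$.
\end{thm}

\begin{proof}
Let $f\in U$. By \eqref{leray} and Serre duality, $H^1((f^*T_M)(-j))$ is dual
to the space of traceless maps $F\to F(j-2)\otimes K_C$.

Every map $F\to F(-1)\otimes K_C$ is traceless. It also vanishes on
$O(1)\bo A$, because $p_{2*}F(-2)=0$. These maps therefore form the space
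\[
\Hom(O\bo B,F(-1)\otimes K_C)=\Hom(B,A\otimes K_C).
\]
For even $k$ this is zero. For odd $k$ and general $f$ it is the space of
sections of a general line bundle of degree $2g-2-k$, which is zero exactly
when $k\geq g-1$.

Now let $k\geq6g-6$, let $f\in U$ be free, and let $\theta:F\to F\otimes K_C$
be traceless. It preserves $O(1)\bo A$, since $H^0(\PP^1,O(-1))=0$. If
$\theta_t=0$ for some $t$, then $\theta$ factors through $F(-1)\otimes K_C$, so
$\theta=0$. Being very free is an open condition. It therefore suffices to find
one free $f\in U$ and one $E=F_t$ such that no non-zero traceless
$\phi:E\to E\otimes K_C$ preserves $A$.

For odd $k$, such a $\phi$ acts on $A$ by a $1$-form $\omega$. Then
$\phi-\omega$ factors through a map $B\to E\otimes K_C$, which is zero by
stability since $\deg B\geq2g-1$. So $\phi$ is scalar and traceless, hence
zero.

For even $k$, take $E$ as in the proof of Lemma \ref{even}. The traceless
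$\phi$ form a space of dimension $3g-3\leq e$, and a non-zero one does not
preserve a general subsheaf of colength $1$. We can thus choose
$G_1,\dots,G_e$ one at a time so that no non-zero $\phi$ preserves them all.
Then none preserves $A$, which agrees with $G_i$ near $x_i$. A general line
through $[v]\in\PP(V)$ misses $\PP(Z)$ and gives the required $f$.
\end{proof}

\subsection{The almost nice component}

\begin{thm}
Let $g$ be even and $k=n(g-1)$ with $n\geq1$. Then $\Hom_k(\PP^1,M)$ has a
component $\M'$ of the expected dimension, with MRC quotient $J(C)$, such that
for general $f\in\M'$ the bundle $f^*T_M$ is the sum of $O^{\oplus g}$ and an
ample bundle. It differs from $\M$ exactly when $n\geq2$.
\end{thm}

\begin{proof}
We use the curves of \cite[\S3.3]{C1}. Let $Q\subset\Pic^{1-g/2}(C)$ be the
dense open set of those $A$ for which $\xi\otimes A^{-2}$, of degree $g-1$, has
no sections. Put $B=\xi\otimes A^{-1}$, so that $\dim V=2g-2$. Let $X\to Q$ be
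the smooth variety with fibers $\PP(V)\setminus\PP(Z)$. It has dimension
$3g-3$. A tangent vector killed by the classifying map $\kappa:X\to M$ is a
first order deformation of $A$ inside a fixed $E$, so it lies in $\Hom(A,B)=0$.
Hence $\kappa$ is \'etale.

The maps $h$ of degree $n$ from $\PP^1$ to a fiber of $X\to Q$ form an open
subset $H$ of a projective bundle over $Q$. It is non-empty because the fibers
contain lines (Lemma \ref{odd}), and
\[
\dim H=g+(n+1)(2g-2)-1=2k+3g-3.
\]
For $f=\kappa\circ h$, the bundle $f^*T_M=h^*T_X$ is an extension of
$O^{\oplus g}$ by the ample bundle $h^*T_{\PP(V)}$, which has degree $2k$. The
extension splits, so $f$ is unobstructed of degree $k$.

Up to twist, the bundle of $f$ is an extension of $O\bo B$ by $O(n)\bo A$. This
subbundle is the maximal destabilizing one on each $\PP^1\times\{x\}$. So $f$
determines it, and hence determines $h$. The closure $\M'$ of the image of $H$
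is therefore a component birational to $H$, and its MRC quotient is $J(C)$.
These curves are nice exactly when $n=1$.
\end{proof}

\end{document}
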